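\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theonn}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exe}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\CHW}{\widetilde{\mathrm{CH}}{}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\GWt}{\widetilde{\mathrm{GW}}{}}
\newcommand{\Hr}{\mathrm{H}}
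\newcommand{\Kr}{\mathrm{K}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\Wr}{\mathrm{W}}
\newcommand{\Er}{\mathrm{E}}
\newcommand{\Sr}{\mathrm{S}}
\newcommand{\Osc}{\mathscr{O}}
\newcommand{\Isc}{\mathscr{I}}
\newcommand{\Vsc}{\mathscr{V}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\gb}{\overline{\gamma}}
\newcommand{\gt}{\widetilde{\gamma}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the realisation of algebraic cycles as Chern classes\\ on smooth real affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which tuples of algebraic cycles on a smooth real affine variety are the Chern classes of a vector bundle of given rank. On threefolds, the answer is due to Kucharz in rank $3$ and to Lerbet in rank $2$. We give it in every rank on fourfolds, and in rank at least $4$ on fivefolds, with no assumption on the real locus. For rank $2$ bundles on fourfolds, it involves a quadratic equation on each orientable compact component of the real locus and a count of nodes on each non-orientable one. We also find the exact range in which Lerbet's theorem persists. Given $r\geqslant 2$, the $r$-tuples realised in $\Kr$-theory are realised in rank $r$ on all smooth real affine varieties of dimension $d$ if, and only if, $d\leqslant r+1$.
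\end{abstract}

\section{Introduction}

\paragraph*{Realising cycles as Chern classes.} Let $X$ be a smooth affine variety of dimension $d$ over a field. Write $\CH^i(X)$ for its Chow groups, $\Ch^i(X)$ for $\CH^i(X)/2$ and $\Vsc_r(X)$ for the set of rank $r$ vector bundles on $X$ up to isomorphism. This paper is about the image of the map
\[\varphi_r(X)=(c_1,\ldots,c_r):\Vsc_r(X)\to\prod_{i=1}^r\CH^i(X).\]
Let $S_r(X)$ be the set of tuples $(c_1,\ldots,c_r)$ such that $1+c_1+\cdots+c_r$ is the total Chern class of an element of $\Kr_0(X)$. It contains $\Im\varphi_r(X)$, with equality for $r\geqslant d$ by Serre's splitting theorem \cite{Ser58}. The problem thus has two parts.
\begin{itemize}
\item What is $S_r(X)$?
\item For $r<d$, which elements of $S_r(X)$ come from a bundle of rank $r$?
\end{itemize}
Over $\Cb$, every tuple is realised on a threefold \cite{MKM82,AF14}. On a complex fourfold, Asok, Fasel and Hopkins showed that $\Im\varphi_2(X)$ is defined by the equation $\Sq(\overline{c_2})=\overline{c_1}\,\overline{c_2}$ in $\Ch^3(X)$ \cite[Theorem 2.2.2]{AFH19}. Over $\Rb$, the topology of $X(\Rb)$ intervenes. Given $c_i\in\CH^i(X)$, we always write $w_i=\gb(c_i)$ for its cycle class in $\Hr^i(X(\Rb),\Zb/2)$. The following is known by \cite{Kuc88} and \cite[Theorem 3.10]{Ler26}.

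\begin{theonn}[Kucharz, Lerbet]
On a smooth real affine threefold, $\Im\varphi_3$ is defined by the equation $\Sq^1w_2+w_1w_2=w_3$, and $\Im\varphi_2$ by the equation $\Sq^1w_2+w_1w_2=0$.
\end{theonn}

The second statement says that $\Im\varphi_2(X)=S_2(X)$ on threefolds. It answers a question of Kucharz, called Question (B) in \cite{Ler26}. That question makes sense in every rank and dimension, and our first result settles it in all of them (the case $r=1$ being trivial).

\begin{theonn}[Theorems \ref{theo:corank_one} and \ref{theo:range}]
Let $r\geqslant 2$. The equality $\Im\varphi_r(X)=S_r(X)$ holds for every smooth real affine variety $X$ of dimension $d$ if, and only if, $d\leqslant r+1$.
\end{theonn}

The positive half is the easier one, and it contains the theorem of Kucharz and Lerbet (Corollary \ref{cor:wu}). For even $r$, our counter-examples in dimension $r+2$ are detected on the real locus. For odd $r$ they are not, and the obstruction is the parity of an Euler characteristic on a compactification.

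We then determine the image of every $\varphi_r$ on fourfolds. In dimension at most $5$, a class $c_2\in\CH^2(X)$ is always represented by a smooth closed subscheme $i:S\hookrightarrow X$. Let $N_S$ be its normal bundle and put $\kappa=c_1(N_S)-i^*c_1$.

\begin{theonn}[Theorem \ref{theo:stable}]
Let $X$ be a smooth real affine fourfold and let $r\geqslant 3$. A tuple $(c_1,\ldots,c_r)$ lies in $\Im\varphi_r(X)$ if, and only if, there is a class $z\in\CH^3(X)$ such that
\[c_3=i_*\kappa+2z\quad\text{and}\quad w_4=\gb(i_*\kappa^2)+\Sq^1\gb(z),\]
where $w_4=0$ if $r=3$.
\end{theonn}

Theorem \ref{theo:stable} also treats $r\geqslant 4$ on fivefolds. When the compact components of the real locus of a fourfold are orientable, $S$ and $z$ can be eliminated from the criterion (Corollary \ref{cor:orientable}).

Rank $2$ on fourfolds is the first case where Question (B) has a negative answer. To describe the image, let $\wp:\CH^2(X)\to\Hr^4(X(\Rb),\Zb)$ be minus the complex cycle class restricted to $X(\Rb)$. Let $\Lc$ be a line bundle. A class $e$ in the Chow--Witt group $\CHW^2(X,\Lc)$ has an integral real cycle class $\gt(e)$. We show that $e$ is represented by a surface with ordinary nodes, and that the number $\nu_C(e)\in\Zb/2$ of nodes lying on a compact component $C$ of $X(\Rb)$ depends only on $e$.

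\begin{theonn}[Theorem \ref{theo:rank_two}, Corollary \ref{cor:rank_two}]
Let $X$ be a smooth real affine fourfold. A pair $(c_1(\Lc),c_2)$ lies in $\Im\varphi_2(X)$ if, and only if, $c_2$ lifts to a class $e\in\CHW^2(X,\Lc)$ such that, for every compact connected component $C$ of $X(\Rb)$:
\begin{itemize}
\item $\gt(e)^2=\wp(c_2)$ in $\Hr^4(C,\Zb)$ if $C$ is orientable;
\item $\nu_C(e)=0$ if $C$ is not orientable.
\end{itemize}
These conditions characterise the Euler classes of rank $2$ bundles in $\CHW^2(X,\Lc)$.
\end{theonn}

The first condition is not a congruence: in Example \ref{exe:squares}, the multiples $mc$ of a certain class $c$ are realised exactly when $m$ is a perfect square. The second is invisible to the characteristic classes of the real locus (Example \ref{exe:klein}). We do not determine $\Im\varphi_2$ and $\Im\varphi_3$ on fivefolds, nor the sets $S_r(X)$ in dimension at least $6$.

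The closest earlier work in dimension $4$, besides \cite{AFH19}, is that of Wang \cite{Wan26}. For $X(\Rb)$ compact, it decides which topological bundles are algebraic on some Zariski neighbourhood of $X(\Rb)$. Wang's conditions bear on $p_1$ over orientable components and on $w_4$, up to $\Sq^1$ of an algebraic class, over the others, so the dichotomy above already appears there. In that problem one may discard any subvariety without real points, whereas here $X$ is fixed and the Chern classes are prescribed in its Chow groups.

Several of our methods have antecedents. Correcting Chern classes along the filtration of $\Kr_0(X)$ is Fasel's argument for threefolds \cite[Theorem 4.1]{Ler26}. Symplectic $\Kr$-theory is used to construct rank $2$ bundles in \cite{FS09,AFL25}. Our counter-examples of odd rank rely on Koll\'ar's degeneration method \cite{Kol92}, which was applied to the Chow groups of affine varieties in \cite{AFH19}.

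\paragraph*{Contents.} Section \ref{sec:prelim} fixes notation and states the two theorems on real varieties that we use throughout. Section \ref{sec:corank_one} treats ranks $r\geqslant d-1$, first in any dimension and then explicitly on fourfolds and fivefolds. Section \ref{sec:rank_two} is devoted to rank $2$ bundles on fourfolds. The counter-examples to Question (B) are built in Section \ref{sec:corank_two}.

\section{Preliminaries}\label{sec:prelim}

Ambient varieties are smooth, connected and quasi-projective. Closed subschemes may be disconnected or empty. A \emph{general} section of a globally generated bundle is one that lies in a suitable dense Zariski open subset of a finite-dimensional space of generating sections. In characteristic $0$, it is transversal to the zero section.

Let $\Fr^\bullet\Kr_0(X)$ be the filtration by codimension of support. The map $\pi_p:\CH^p(X)\to\Fr^p/\Fr^{p+1}$ given by $[Z]\mapsto[\Osc_Z]$ is onto. If $\alpha\in\Fr^p$ lifts $\pi_p(z)$, then
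\begin{equation}\label{eq:filtration}
c_j(\alpha)=0\ \text{ for }0<j<p,\qquad c_p(\alpha)=(-1)^{p-1}(p-1)!\,z
\end{equation}
\cite[Examples 15.1.5 and 15.3.6]{Ful98}. Hence $\Fr^3$ consists of the classes of rank $0$ with $c_1=c_2=0$, and $c_4(\Fr^4)=6\,\CH^4(X)$. Duality acts on $\Fr^p/\Fr^{p+1}$ by $(-1)^p$, and tensoring with a line bundle acts trivially. The Steenrod square $\Sq:\Ch^p(X)\to\Ch^{p+1}(X)$ takes the class of a smooth subvariety $i:Z\hookrightarrow X$ to $i_*c_1(N_Z)$ \cite{Bro03}.

Now let $X$ be defined over $\Rb$. For a vector bundle $E$ we have $\gb(c_i(E))=w_i(E(\Rb))$ \cite{Kah87}, and $\gb\circ\Sq=\Sq^1\circ\,\gb$ \cite[Lemma 4.1.1]{AFL25}. By the definition of Pontryagin classes, $\wp(c_2(E))=p_1(E(\Rb))$. If $\Lc$ is a line bundle and $L=\Lc(\Rb)$, there are natural maps
\[\CHW^2(X,\Lc)\to\CH^2(X),\qquad\gt:\CHW^2(X,\Lc)\to\Hr^2(X(\Rb),\Zb(L)).\]
They take the Euler class $e(E)$ of a rank $2$ bundle with $\det E\cong\Lc$ to $c_2(E)$ and to the Euler class of $E(\Rb)$ respectively; see \cite{HWXZ21} and \cite[\S 1.4]{AFL25}. Sign conventions for $\gt$ will play no role.

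If $C$ is a connected $d$-manifold and $L$ a real line bundle on it, then $\Hr^d(C,\Zb(L))$ vanishes when $C$ is not compact. When $C$ is compact, it is $\Zb$ if $L$ is the orientation bundle and $\Zb/2$ otherwise. In every case, reduction mod $2$ is injective on its torsion. A rank $d$ bundle on $C$ has a nowhere vanishing section exactly when its twisted Euler class is zero.

\begin{theo}[{\cite[Lemma 1.2, Theorems 1.3 and 3.2]{CTS96}}]\label{theo:cts}
If $X$ is a smooth real affine variety of dimension $d\geqslant 1$, the kernel of $\gb:\CH^d(X)\to\Hr^d(X(\Rb),\Zb/2)$ is a divisible group.
\end{theo}

\begin{theo}[{\cite{BDM06}, \cite[Theorem 2.1.1]{AFL25}}]\label{theo:splitting}
Let $E$ be a rank $d$ bundle on a smooth real affine variety of dimension $d\geqslant 2$. If $c_d(E)=0$ and $E(\Rb)$ has a nowhere vanishing continuous section, then $E$ has a trivial direct summand of rank $1$.
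\end{theo}

\begin{lem}\label{lem:top}
Let $X$ be a smooth real affine variety of dimension $d\geqslant 1$. If $\xi\in\Kr_0(X)$ and $c\in\CH^d(X)$ satisfy $\gb(c)=\gb(c_d(\xi))$, then $(c_1(\xi),\ldots,c_{d-1}(\xi),c)\in S_d(X)$.
\end{lem}

\begin{proof}
By Theorem \ref{theo:cts}, the class $c-c_d(\xi)$ is divisible by $(d-1)!$. By (\ref{eq:filtration}), it equals $c_d(\alpha)$ for some $\alpha\in\Fr^d\Kr_0(X)$. Then $\xi+\alpha$ has the required Chern classes.
\end{proof}

\section{Vector bundles of corank at most 1}\label{sec:corank_one}

\subsection{Question (B) in every dimension}

In odd dimension, the next theorem follows at once from Theorem \ref{theo:splitting}, as noted for threefolds in \cite[Remark 4.3]{Ler26}. In even dimension, a top rank bundle with $c_d=0$ need not split, and one must first move it within its stable class.

\begin{theo}\label{theo:corank_one}
Let $X$ be a smooth real affine variety of dimension $d\geqslant 2$. Then $\Im\varphi_r(X)=S_r(X)$ for all $r\geqslant d-1$.
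\end{theo}

\begin{proof}
By Serre's theorem, it suffices to show that a rank $d$ bundle $E$ with $c_d(E)=0$ is stably equivalent to a bundle of rank $d-1$. Put $F=E\oplus\Osc_X$ and let $K$ be the union of the finitely many compact components of $X(\Rb)$.

The bundle $F(\Rb)$ has two everywhere independent continuous sections $\sigma_1,\sigma_2$ over $K$. Indeed, if $d$ is odd, the twisted Euler class of $E(\Rb)$ is killed by $2$ and reduces to $w_d(E(\Rb))=0$, so it vanishes. If $d$ is even, the Stiefel manifold of $2$-frames in $\Rb^{d+1}$ is $(d-2)$-connected with $\pi_{d-1}=\Zb/2$, and the only obstruction is $w_d(F(\Rb))=0$ \cite[\S 12]{MS74}.

By the Stone--Weierstrass theorem, $F$ has an algebraic section $s$ so close to $\sigma_1$ on $K$ that $s$ and $\sigma_2$ are independent there. Choose a finite-dimensional space of sections that contains $s$ and generates $F$. Since $F$ has rank $d+1$, a general element of this space vanishes nowhere on the scheme $X$. After a small perturbation we may thus assume this of $s$.

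The rank $d$ bundle $E'=F/\Osc_Xs$ is stably isomorphic to $E$, so $c_d(E')=0$. The section $\sigma_2$ gives a nowhere vanishing section of $E'(\Rb)$ over $K$, and one exists automatically over the other components. Theorem \ref{theo:splitting} now applies to $E'$.
\end{proof}

\begin{cor}\label{cor:wu}
Let $X$ be a smooth real affine variety of dimension $d=q+m$, where $q$ is a power of $2$ and $0<m<q$. Let $r\in\{d-1,d\}$, and set $c_d=0$ if $r=d-1$. Then $(c_1,\ldots,c_r)\in\Im\varphi_r(X)$ if, and only if, some $\xi\in\Kr_0(X)$ has $c_i(\xi)=c_i$ for all $i<d$, and
\begin{equation}\label{eq:wu}
\Sq^mw_q=\sum_{t=0}^m\binom{q-m+t-1}{t}w_{m-t}\,w_{q+t}.
\end{equation}
\end{cor}

\begin{proof}
Equation (\ref{eq:wu}) is Wu's formula, which holds for the Stiefel--Whitney classes of any real bundle. This gives necessity. The coefficient $\binom{q-1}{m}$ of $w_d$ is odd, so the two conditions force $w_d=\gb(c_d(\xi))$. We conclude by Lemma \ref{lem:top} and Theorem \ref{theo:corank_one}.
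\end{proof}

For $d=3$, the class $\xi$ always exists by (\ref{eq:filtration}), and we recover the theorem of Kucharz and Lerbet.

\subsection{On fourfolds and fivefolds}

In this subsection $X$ is a smooth real affine variety of dimension $d\in\{4,5\}$. By an argument of Kleiman \cite{Kle69}, every $c_2\in\CH^2(X)$ is the class of a smooth closed subscheme of pure codimension $2$. Indeed, by (\ref{eq:filtration}) we have $c_2=c_2(F)$ for a bundle $F$ of some rank $n\geqslant 2$. A general map $\Osc_X^{n-1}\to F$ degenerates along a subscheme of class $c_2(F)$, whose singular locus has codimension at least $6$ in $X$.

We use the Riemann--Roch theorem without denominators \cite[Theorem 15.3]{Ful98}. Let $i:Z\hookrightarrow Y$ be a closed immersion of smooth varieties, with normal bundle $N$ of rank $m$, and let $F$ be a bundle on $Z$. Then $c(i_*F)=1+i_*P$, where $P$ is the universal integral series defined by $c(\lambda_{-1}(N^\vee)\otimes F)=1+c_m(N)P$. Since $i_*a\cdot i_*b=i_*(c_m(N)ab)$, the same rule computes $c(-i_*F)$ from $c(-\lambda_{-1}(N^\vee)\otimes F)$.

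\begin{lem}\label{lem:ideal}
Let $i:S\hookrightarrow Y$ be a smooth closed subscheme of pure codimension $2$ in a smooth variety. Let $\Lc$ be a line bundle on $Y$, and put $l=c_1(\Lc)$ and $\kappa=c_1(N_S)-i^*l$. Then
\[c(\Isc_S\otimes\Lc)=1+l+[S]+i_*\kappa+i_*\kappa^2+\cdots.\]
\end{lem}

\begin{proof}
Write $n_j=c_j(N_S)$. We have the universal identity
\[c(-\lambda_{-1}(N_S^\vee)\otimes\Lc)=\frac{(1+l)^2-n_1(1+l)+n_2}{(1+l)(1+l-n_1)}=1+\frac{n_2}{(1+l)(1-\kappa)}.\]
Hence $c(-i_*i^*\Lc)=1+i_*\big((1+l)^{-1}(1-\kappa)^{-1}\big)$. Multiply by $c(\Lc)=1+l$.
\end{proof}

\begin{lem}\label{lem:F3}
If $\alpha\in\Fr^3\Kr_0(X)$ lifts $\pi_3(z)$, then $c_3(\alpha)=2z$ and $c_4(\alpha)\equiv 3\Sq(\overline z)$ modulo $6\,\CH^4(X)$.
\end{lem}

\begin{proof}
Since $d-3<d/2$, the smoothing theorem (\cite{Hir68}, \cite[Theorem 1.2]{KV24}) applies on a smooth projective compactification of $X$. It shows that $z$ is an integral combination of classes of smooth subvarieties. The maps $c_3$ and $c_4$ are additive on $\Fr^3$, and $c_4(\Fr^4)=6\,\CH^4(X)$. So we may assume that $z=[Z]$ and $\alpha=[\Osc_Z]$, with $i:Z\hookrightarrow X$ smooth.

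For the universal rank $3$ bundle $N$ we have $\ch(\lambda_{-1}N^\vee)=c_3(N)(1-\frac12c_1(N)+\cdots)$, whence $c(\lambda_{-1}N^\vee)=1+c_3(N)(2+3c_1(N)+\cdots)$. Therefore $c_3(\alpha)=2[Z]$ and $c_4(\alpha)=3\,i_*c_1(N_Z)$.
\end{proof}

\begin{theo}\label{theo:stable}
Let $X$ be a smooth real affine variety of dimension $d\in\{4,5\}$, let $r\geqslant d-1$ and let $c_j\in\CH^j(X)$, with $c_j=0$ for $j>r$. Choose a smooth $i:S\hookrightarrow X$ of class $c_2$ and put $\kappa=c_1(N_S)-i^*c_1$. Then $(c_1,\ldots,c_r)\in\Im\varphi_r(X)$ if, and only if, there is $z\in\CH^3(X)$ such that $c_3=i_*\kappa+2z$ and:
\begin{itemize}
\item if $d=4$, then $w_4=\gb(i_*\kappa^2)+\Sq^1\gb(z)$;
\item if $d=5$, then $c_4\equiv i_*\kappa^2+2c_1z+3\Sq(\overline z)$ modulo $6\,\CH^4(X)$, and $w_5=\Sq^1w_4+w_1w_4$.
\end{itemize}
\end{theo}

\begin{proof}
Let $\Lc$ be the line bundle of class $c_1$. The elements of rank $1$ in $\Kr_0(X)$ whose first two Chern classes are $c_1$ and $c_2$ are the $\xi=[\Isc_S\otimes\Lc]+\alpha$ with $\alpha\in\Fr^3$. If $\alpha$ lifts $\pi_3(z)$, Lemmas \ref{lem:ideal} and \ref{lem:F3} and Whitney's formula give
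\begin{equation}\label{eq:c3c4}
c_3(\xi)=i_*\kappa+2z,\qquad c_4(\xi)\equiv i_*\kappa^2+2c_1z+3\Sq(\overline z)\pmod{6\,\CH^4(X)}.
\end{equation}
Every $z$ occurs. Adding an element of $\Fr^4$ to $\alpha$ changes $c_4(\xi)$ by an arbitrary element of $6\,\CH^4(X)$. So (\ref{eq:c3c4}) describes exactly the possible pairs $(c_3(\xi),c_4(\xi))$.

For $d=5$, the theorem now follows from Corollary \ref{cor:wu}. For $d=4$, apply $\gb$ to the congruence, then use Lemma \ref{lem:top} and Theorem \ref{theo:corank_one}.
\end{proof}

Let $\mathfrak P:\Hr^2(-,\Zb/2)\to\Hr^4(-,\Zb/4)$ be the Pontryagin square, and let $\iota$ be induced by $\Zb/2\hookrightarrow\Zb/4$.

\begin{cor}\label{cor:orientable}
Let $X$ be a smooth real affine fourfold such that all compact components of $X(\Rb)$ are orientable. Let $r\geqslant 3$, and set $c_4=0$ if $r=3$. Then $\Im\varphi_r(X)$ is defined by the equations
\[\overline{c_3}=\Sq(\overline{c_2})+\overline{c_1}\,\overline{c_2}\ \text{ in }\Ch^3(X),\qquad\mathfrak P(w_2)=\wp(c_2)+\iota(w_4+w_1\Sq^1w_2)\ \text{ in }\Hr^4(X(\Rb),\Zb/4).\]
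\end{cor}

\begin{proof}
The first equation says that $c_3-i_*\kappa\in 2\,\CH^3(X)$. By (\ref{eq:c3c4}), this means that some $\xi\in\Kr_0(X)$ has $c_j(\xi)=c_j$ for $j\leqslant 3$. Every real bundle satisfies Wu's relation $\mathfrak P(w_2)=p_1+\iota(w_4+w_1\Sq^1w_2)$ \cite[Theorem C]{Tho60}. By our hypothesis, $\iota$ is injective in degree $4$. Given $\xi$, the second equation is thus equivalent to $w_4=\gb(c_4(\xi))$. We conclude by Lemma \ref{lem:top} and Theorem \ref{theo:corank_one}.
\end{proof}

\section{Rank 2 vector bundles}\label{sec:rank_two}

In this section, $X$ is a smooth real affine fourfold and $\Lc$ is a line bundle on $X$. We put $l=c_1(\Lc)$ and $L=\Lc(\Rb)$. We often pass to the complement $U$ of a finite set of closed points. This changes neither $\CH^j$ for $j\leqslant 3$ nor $\CHW^2(-,\Lc)$, because these groups are computed from points of codimension at most $3$.

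\subsection{Symplectic bundles}

A \emph{symplectic bundle} will be a bundle $V$ with a nondegenerate alternating form $\omega$ with values in $\Lc$. In rank $2$, such a form is an isomorphism $\det V\cong\Lc$. Let $\GW^2(U,\Lc)$ be the Grothendieck--Witt group of symplectic bundles on $U$, and $\GWt^2(U,\Lc)$ its subgroup of classes of rank $0$. The hyperbolic map $\hyp:\Kr_0(U)\to\GW^2(U,\Lc)$ sends $\alpha$ to a form on $\alpha+\alpha^\vee\otimes\Lc$. We write $H=\Osc\oplus\Lc$ for the hyperbolic plane. If $s$ is a nowhere vanishing section of $V$, then
\begin{equation}\label{eq:reduction}
[V]=[s^\perp/s]+[H]\quad\text{in }\GW^2(U,\Lc).
\end{equation}
The next lemma extends to fourfolds the analysis of \cite[Example 1.2.5]{AFL25}.

\begin{lem}\label{lem:borel}
For $U\subseteq X$ open, there is a surjective homomorphism $b_1:\GWt^2(U,\Lc)\to\CHW^2(U,\Lc)$, compatible with restriction, with the following properties.
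\begin{itemize}
\item[(i)] One has $b_1([E]-[H])=e(E)$ for every symplectic bundle $E$ of rank $2$.
\item[(ii)] Its kernel is $\hyp(\Fr^3\Kr_0(U))$. The image of this kernel in $\Kr_0(U)$ lies in $\Fr^4\Kr_0(U)$.
\end{itemize}
\end{lem}

\begin{proof}
The Gersten--Grothendieck--Witt spectral sequence
\[\Er_1^{p,q}=\bigoplus_{x\in U^{(p)}}\GW^{2-p}_{2-p-q}(k(x),\omega_{x/U}\otimes\Lc)\Longrightarrow\GW^2_{2-p-q}(U,\Lc)\]
has $\Er_2^{2,0}=\CHW^2(U,\Lc)$ \cite[Theorem 33]{FS09}. Let $\Fr^\bullet$ be the filtration by support on the abutment. For a field $k$ of characteristic $0$, the group $\GW_0^2(k)$ is detected by the rank and $\GW^1_0(k)=\GW^2_1(k)=0$. Moreover $\GW^n_{-1}(k)=\Wr^{n+1}(k)$, and $\Wr^n(k)=0$ unless $4$ divides $n$ (see \cite[\S 1.2]{AFL25}).

It follows that $\GWt^2(U,\Lc)=\Fr^2$, and that $\Fr^2/\Fr^3$ is the kernel of $d_2:\Er_2^{2,0}\to\Er_2^{4,-1}$. The target is zero, since $\GW^{-2}_{-1}(k)=\Wr^{-1}(k)=0$. The edge map $b_1$ is therefore onto, with kernel $\Fr^3$.

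For (i), choose a transversal section $t$ of $E$, which exists as $U$ is quasi-affine. Then $[E]-[H]$ is the class of the self-dual Koszul complex $\Osc\to E\to\Lc$. This complex is supported on the zero locus of $t$, where d\'evissage turns it into the rank one form given by $\det(dt)$. That cycle represents $e(E)$. Conventions for d\'evissage differ by a universal unit, which we absorb into $b_1$.

For (ii), the graded pieces of $\Fr^3$ are subquotients of sums of groups $\GW_0^{-1}(k(x))$ with $x\in U^{(3)}$, and $\GW_0^{-2}(k(x))$ with $x\in U^{(4)}$. These groups are generated by hyperbolic classes, since the corresponding Witt groups vanish. So $\Fr^3$ is generated by the classes $\hyp[\Osc_Z]$ with $Z$ of codimension at least $3$. Finally, $\alpha^\vee\otimes\Lc\equiv-\alpha$ modulo $\Fr^4\Kr_0(U)$ for $\alpha\in\Fr^3\Kr_0(U)$.
\end{proof}

Since $X$ is affine, every element of $\GWt^2(X,\Lc)$ has the form $[V]-n[H]$. By Serre's theorem and (\ref{eq:reduction}), we can take $n=2$. We say that a rank $4$ symplectic bundle $V$ on $X$ \emph{lifts} $e\in\CHW^2(X,\Lc)$ if $b_1([V]-2[H])=e$. Thus every $e$ has a lift. The real bundle $V(\Rb)$ is oriented by $\omega\wedge\omega$, so it has an Euler class in $\Hr^4(X(\Rb),\Zb)$.

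Let $V$ lift $e$. A general section $s$ of $V$ vanishes transversally along a finite set $\Sigma$. On $U=X\setminus\Sigma$, the bundle $E_s=s^\perp/s$ is symplectic of rank $2$, and (\ref{eq:reduction}) gives
\begin{equation}\label{eq:Es}
e(E_s)=e_{|U}.
\end{equation}

\begin{lem}\label{lem:orientable}
Let $V$ lift $e$, let $c_2$ be the image of $e$ in $\CH^2(X)$, and let $C$ be an orientable compact component of $X(\Rb)$. Then $2\,e(V(\Rb))=\gt(e)^2-\wp(c_2)$ in $\Hr^4(C,\Zb)$.
\end{lem}

\begin{proof}
As $\Hr^4(C,\Zb)\cong\Zb$, we may check this modulo torsion on the double cover of $C$ that trivialises $L$. There $\omega$ is real-valued, and a compatible complex structure turns $V(\Rb)$ into a complex bundle $W$ of rank $2$. Away from $\Sigma$, it is the orthogonal sum of $E_s(\Rb)$ and a trivial symplectic plane. Removing finitely many points from a $4$-manifold does not change $\Hr^2$, so $c_1(W)=\pm\gt(e)$ by (\ref{eq:Es}). Hence
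\[\wp(c_2(V))=p_1(V(\Rb))=c_1(W)^2-2c_2(W)=\gt(e)^2-2\,e(V(\Rb)).\]
On $U$ we have $c(V)=(1+l)(1+l+c_2)$, so $c_2(V)=c_2+l^2$. The class $\wp(l^2)=p_1(L\oplus L)$ vanishes on the cover.
\end{proof}

\subsection{Nodal surfaces}

On a non-orientable component, $\Hr^4(C,\Zb)=\Zb/2$, so the Euler class of $V(\Rb)$ cannot be recovered from its double. We compute it from a cycle representing $e$.

\begin{defi}
A \emph{nodal surface} in $X$ is a reduced closed subscheme $S$ of pure dimension $2$ which, \'etale locally at each singular point, is the union of two smooth surfaces meeting transversally. The singular points are the \emph{nodes}, and they form a finite set $\Sigma$. An \emph{$\Lc$-orientation} of $S$ is an isomorphism $\theta:\det N_{S\setminus\Sigma}\cong\Lc_{|S\setminus\Sigma}$. It defines a class $[S,\theta]\in\CHW^2(X\setminus\Sigma,\Lc)=\CHW^2(X,\Lc)$.
\end{defi}

The two branches at a real node may be real or complex conjugate. Both kinds of node are counted below.

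\begin{lem}\label{lem:nodal_exists}
Every $e\in\CHW^2(X,\Lc)$ is the class of an $\Lc$-oriented nodal surface.
\end{lem}

\begin{proof}
Take $V$, $s$, $\Sigma$ and $U$ as in (\ref{eq:Es}). Let $\mathcal A\cong\Lambda^2V^\vee\otimes\Lc$ be the bundle of endomorphisms $A$ of $V$ such that $\omega(A-,-)$ is alternating. Over $U$, the map $A\mapsto As$ is a surjection from $\mathcal A$ onto $s^\perp$. For a general section $A$ of $\mathcal A$ over $X$, the image $t$ of $As$ in $E_s$ is therefore transversal to the zero section. Let $S$ be the closure of its zero locus and let $\theta=\det(dt)$. By (\ref{eq:Es}), it remains to show that $S$ is nodal.

The endomorphism $A$ is annihilated by its Pfaffian characteristic polynomial, which has degree $2$. As $A$ is general, this polynomial has distinct roots at the points of $\Sigma$. \'Etale locally near $\Sigma$, we thus have $V=V_1\oplus V_2$, where $V_j$ has rank $2$, $A$ acts on $V_j$ by a scalar $\lambda_j$, and $\lambda_2-\lambda_1$ is a unit. Write $s=s_1+s_2$. The section $t$ vanishes exactly where $s\wedge As=(\lambda_2-\lambda_1)\,s_1\wedge s_2$ does. So $S=\{s_1=0\}\cup\{s_2=0\}$ locally. These two surfaces are smooth and transversal because $s$ vanishes transversally.
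\end{proof}

We also need Serre's construction. Let $(S,\theta)$ be an $\Lc$-oriented nodal surface with set of nodes $\Sigma$, and put $U=X\setminus\Sigma$. On $U$, the orientation gives a generator of the sheaf $\mathscr{E}xt^1(\Isc_S\otimes\Lc,\Osc)=\det N_S\otimes\Lc^\vee$. The obstruction to lifting it to a global extension lies in $\Hr^2(U,\Lc^\vee)=\Hr^3_\Sigma(X,\Lc^\vee)$, which is zero because $X$ has depth $4$ at closed points. We obtain an exact sequence
\begin{equation}\label{eq:serre}
0\to\Osc_U\to E\to(\Isc_S\otimes\Lc)_{|U}\to 0,
\end{equation}
in which $E$ is a symplectic bundle of rank $2$ with $e(E)=[S,\theta]$.

\begin{prop}\label{prop:nodes}
Let $(S,\theta)$ be an $\Lc$-oriented nodal surface with set of nodes $\Sigma$, and let $V$ be any lift of $[S,\theta]$. Then $c_4(V)\equiv[\Sigma]$ modulo $6\,\CH^4(X)$.
\end{prop}

\begin{proof}
Put $\xi=[\Isc_S\otimes\Lc]\in\Kr_0(X)$. By (\ref{eq:serre}), we have $c(\xi)=1+l+[S]+c_4(\xi)$. On $U$, the class $[V]-[E]-[H]$ lies in $\Ker b_1$. Lemma \ref{lem:borel} (ii) then gives $[V]\equiv\xi+[\Lc]+2[\Osc_X]$ modulo $\Fr^4\Kr_0(X)$. As $c_3(\xi)=0$, we get $c_4(V)\equiv c_4(\xi)$ modulo $6$.

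To compute $c_4(\xi)$, let $\sigma:X'\to X$ be the blow-up of $\Sigma$, with exceptional divisor $D=\coprod_{x\in\Sigma}D_x$, and put $h=-[D]$. The product of $h$ with the pullback of any class of positive codimension is zero, and $\sigma_*h^4=-[\Sigma]$.

The strict transform $S'$ of $S$ is smooth and meets each geometric component of $D$ transversally along two disjoint lines. The class $[S']-\sigma^*[S]$ is supported on $D$, so it is a combination of the $[D_x]^2$. Restricting to $D$ shows that $[S']=\sigma^*[S]+2h^2$. The normalisation $f:\widetilde S\to X$ of $S$ is an unramified map from a smooth surface, and $\theta$ extends to an isomorphism $\det N_f\cong f^*\Lc$. The bundle $N_{S'}$ is the pullback of $N_f$ twisted by $\Osc(-D)$, so $c_1(N_{S'})$ is the restriction of $\sigma^*l+2h$. For $\xi'=[\Isc_{S'}\otimes\sigma^*\Lc]$, Lemma \ref{lem:ideal} now gives
\[c(\xi')=\sigma^*(1+l+[S])+2h^2+4h^3+8h^4.\]
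The class $\rho=(1-[\Osc(D)])^2$ has $c(\rho)=(1-2h)/(1-h)^2$, so $c(2\rho)=1-2h^2-4h^3-5h^4$. Thus
\[c(\xi'+2\rho)=\sigma^*(1+l+[S])-h^4,\]
and $\alpha=\sigma^*\xi-\xi'-2\rho$ has total Chern class $1+\sigma^*c_4(\xi)+h^4$.

Now $\alpha$ vanishes outside $D$, so it is a combination of structure sheaves of linear subspaces of the $D_x\cong\Pb^3_{k(x)}$. Those of codimension $j$ in $X'$ have cycle classes $\pm[D_x]^j$. For $j\leqslant 3$, these classes are linearly independent, as one sees by restricting to $D$. By (\ref{eq:filtration}), the vanishing of $c_1(\alpha)$, $c_2(\alpha)$ and $c_3(\alpha)$ forces $\alpha\in\Fr^4\Kr_0(X')$. So $\sigma^*c_4(\xi)+h^4$ is divisible by $6$. Applying $\sigma_*$ yields $c_4(\xi)\equiv[\Sigma]$ modulo $6$.
\end{proof}

\begin{cor}\label{cor:nu}
Let $e\in\CHW^2(X,\Lc)$ and let $C$ be a compact component of $X(\Rb)$. For an $\Lc$-oriented nodal surface of class $e$, the number $\nu_C(e)\in\Zb/2$ of nodes on $C$ depends only on $e$. It equals $\langle w_4(V(\Rb)),[C]\rangle$ for every lift $V$ of $e$.
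\end{cor}

\begin{proof}
Apply $\gb$ to the congruence of Proposition \ref{prop:nodes}.
\end{proof}

\subsection{On fourfolds}

\begin{theo}\label{theo:rank_two}
Let $X$ be a smooth real affine fourfold and let $e\in\CHW^2(X,\Lc)$ have image $c_2$ in $\CH^2(X)$. The three conditions below are equivalent.
\begin{itemize}
\item[(i)] There is a rank $2$ bundle $E$ on $X$, with an isomorphism $\det E\cong\Lc$, such that $e(E)=e$.
\item[(ii)] The class $e$ is represented by a smooth $\Lc$-oriented surface.
\item[(iii)] One has $\gt(e)^2=\wp(c_2)$ on every orientable compact component of $X(\Rb)$, and $\nu_C(e)=0$ for every non-orientable compact component $C$.
\end{itemize}
\end{theo}

\begin{proof}
Taking the zero locus of a general section shows that (i) implies (ii). The converse is (\ref{eq:serre}) with $\Sigma=\emptyset$.

Let $V$ be any lift of $e$. By Lemma \ref{lem:orientable} and Corollary \ref{cor:nu}, condition (iii) holds if, and only if, $e(V(\Rb))=0$ in $\Hr^4(X(\Rb),\Zb)$. If (i) holds, we can take $V=E\perp H$, which has a nowhere vanishing section. So (iii) holds.

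Assume (iii) and choose a lift $V$. Then $\gb(c_4(V))=w_4(V(\Rb))=0$, so $c_4(V)=12z$ for some $z\in\CH^4(X)$ by Theorem \ref{theo:cts}. Put $\alpha=\pi_4(z)\in\Fr^4\Kr_0(X)$, and choose a rank $4$ symplectic bundle $V'$ with $[V']=[V]+\hyp(\alpha)$. In $\Kr_0(X)$ we have $[V']=[V]+2\alpha$, so $c_4(V')=12z-12z=0$. By Lemma \ref{lem:borel} (ii), the bundle $V'$ is again a lift of $e$, so $e(V'(\Rb))=0$. Theorem \ref{theo:splitting} provides a nowhere vanishing section $s$ of $V'$. By (\ref{eq:Es}), the bundle $E=s^\perp/s$ satisfies (i).
\end{proof}

\begin{cor}\label{cor:rank_two}
A pair $(c_1(\Lc),c_2)$ lies in $\Im\varphi_2(X)$ if, and only if, $c_2$ is the image of a class $e\in\CHW^2(X,\Lc)$ satisfying condition (iii) of Theorem \ref{theo:rank_two}. If $X(\Rb)$ has no compact component, then every element of $\CHW^2(X,\Lc)$ is an Euler class.\qed
\end{cor}

\begin{rema}
The dependence of $\nu_C(e)$ on $e$ is simple. If $V$ lifts $e$ and $\alpha=[V]-2[H]$, then $c_1(\alpha)=0$, $c_2(\alpha)=c_2$ and $c_4(V)\equiv c_4(\alpha)+l^2c_2$ modulo $2$. With obvious notation, Whitney's formula gives
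\[\nu_C(e+e')=\nu_C(e)+\nu_C(e')+\langle w_2\,w_2',[C]\rangle.\]
Thus $\nu_C$ is an affine function on the set of preimages of a given $c_2$.
\end{rema}

\begin{exe}\label{exe:squares}
Let $X$ be the real variety of Hermitian idempotent $3\times 3$ matrices of trace $1$. It is a smooth affine fourfold with $X(\Rb)=\Pb^2(\Cb)$. Let $u$ generate $\Hr^2(X(\Rb),\Zb)$. The unit vectors in the image of the idempotent form an $\mathrm{SO}_2$-torsor over $X$. Let $E_n$ be the rank $2$ bundle attached to the rotation representation of weight $n$, and put $c=c_2(E_1)$. Then $\gb(c)=u$ mod $2$ and $\wp(c)=u^2$. The bundles $E_n$ have trivial determinant and $E_n\otimes E_1\cong E_{n+1}\oplus E_{n-1}$, so $c_2(E_n)=n^2c$ by induction.

By Corollary \ref{cor:orientable}, the triple $(0,mc,0)$ is realised in rank $3$ if, and only if, $m\equiv 0$ or $1$ modulo $4$. By contrast, the pair $(0,mc)$ is realised in rank $2$ if, and only if, $m$ is a perfect square.
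\end{exe}

\begin{exe}\label{exe:klein}
Let $\Gamma$ be a real elliptic curve and let $\tau$ be the point of order $2$ in the identity component of $\Gamma(\Rb)$. The quotient $Y_1$ of $\Gamma\times\Gamma$ by $(a,b)\mapsto(a+\tau,-b)$ has numerically trivial canonical class, and one component of $Y_1(\Rb)$ is a Klein bottle. Let $x_1$ be a point of this component and let $x_2$ be a real point of $Y_2=\Pb^1\times\Pb^1$. Choose affine open subsets $X_j\subset Y_j$ containing all real points, and put $X=X_1\times X_2$.

The surfaces $T_1=\{x_1\}\times X_2$ and $T_2=X_1\times\{x_2\}$ have trivial normal bundles. Their union is thus an $\Osc_X$-oriented nodal surface, with a single node $x$. Its class $e$ has image $c_2=[T_1]+[T_2]$. We have $\wp(c_2)=0$, since each $[T_j]$ is pulled back from a surface. We also have $\gt(e)^2=0$, since this is twice the class of a point on a non-orientable component. So an oriented topological plane bundle with Euler class $\gt(e)$ has the Stiefel--Whitney and Pontryagin classes prescribed by $(0,c_2)$.

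Nevertheless, $(0,c_2)$ does not even lie in $S_2(X)$. Indeed, $-[\Osc_{T_1}]-[\Osc_{T_2}]$ has total Chern class $1+c_2+[x]$, so otherwise some $\alpha\in\Fr^3\Kr_0(X)$ would have $c_4(\alpha)=[x]$. By Lemma \ref{lem:F3}, we would get $\gb([x])=\Sq^1\gb(z)=w_1(X(\Rb))\cup\gb(z)$ for a $1$-cycle $z$. Evaluating on $[X(\Rb)]$, the closure of $z$ would have odd degree against the canonical class of $Y_1\times Y_2$. But that class is numerically divisible by $2$.
\end{exe}

\section{Vector bundles of corank 2}\label{sec:corank_two}

We now show that the range in Theorem \ref{theo:corank_one} cannot be enlarged for any rank $r\geqslant 2$.

\begin{theo}\label{theo:range}
For all $r\geqslant 2$ and $d\geqslant r+2$, there is a smooth real affine variety $X$ of dimension $d$ such that $\Im\varphi_r(X)\neq S_r(X)$.
\end{theo}

If $X$ is such a variety, so is $X\times\mathbb A^1$, as one sees by restricting bundles to $X\times\{0\}$. We may therefore assume that $d=r+2$. We write $\Sr^n_\Rb$ for the real algebraic $n$-sphere. In particular $\Sr^1_\Rb\cong\Pb^1_\Rb\setminus\{\infty\}$, where $\infty$ denotes a closed point with residue field $\Cb$.

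\subsection{Even rank}

\begin{proof}[Proof of Theorem \ref{theo:range} for $r$ even]
Let $\Zb/4$ act on $R=\Rb^2$ by a quarter turn. It acts freely on the scheme $\Sr^3_\Rb\subset R\oplus R$. The quotient $\Lambda$ is a smooth affine threefold, and the lens space $M=\Sr^3/(\Zb/4)$ is a component of $\Lambda(\Rb)$. Let $\mathcal R$ and $\mathcal N$ be the bundles on $\Lambda$ attached to $R$ and to the character of order $2$, and put $a=c_1(\mathcal N)$. Since $\det\mathcal R$ is trivial and $\mathrm{Sym}^2\mathcal R\cong\Osc\oplus\mathcal N\oplus\mathcal N$, we have
\[a^2=c_2(\mathrm{Sym}^2\mathcal R)=4c_2(\mathcal R).\]
Let $X=\Lambda\times(\Sr^1_\Rb)^{r-1}$, and let $s_j\in\CH^1(X)$ be the pullback of the class of a real point of the $j$-th circle. Then $2s_j=s_j^2=0$, and so $a^2s_1=0$.

If $\mathcal U$ and $\mathcal V$ are line bundles of classes $u$ and $v$, then $-([\mathcal U]-1)([\mathcal V]-1)$ has total Chern class $1+uv/(1+u+v)$. This equals $1+uv$ when $(u,v)$ is $(a,s_1)$ or $(s_{2j},s_{2j+1})$. Adding these elements of $\Kr_0(X)$, we obtain the total Chern class
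\[(1+as_1)\prod_{j=1}^{r/2-1}(1+s_{2j}s_{2j+1}).\]
It defines an element of $S_r(X)$ with $c_1=0$ and $c_r=as_1\cdots s_{r-1}$.

Suppose that a rank $r$ bundle $E$ has these Chern classes. Then $E(\Rb)$ is orientable, so $\gb(c_r)$ is the reduction of an integral class, namely its Euler class. Restrict to $M\times(\Sr^1)^{r-1}$ and integrate over the torus. We find that the nonzero class $\gb(a)\in\Hr^1(M,\Zb/2)$ lifts to $\Hr^1(M,\Zb)=0$, which is absurd.
\end{proof}

\subsection{Odd rank}

Here we shall need an affine variety whose boundary has two properties. Coherent sheaves on it must have even Euler characteristic, and its subvarieties of positive dimension must have highly divisible degrees. The second property comes from the following variant of Koll\'ar's argument \cite{Kol92}.

\begin{lem}\label{lem:kollar}
Let $n\geqslant 2$, let $N\geqslant 1$ and put $\Pi=(\Pb^1_\Cb)^n$. There are arbitrarily large even integers $\delta$ with the following property. If $D$ is a very general hypersurface of multidegree $(\delta,\ldots,\delta)$, then every subvariety of $D$ of dimension $j\geqslant 1$ has class divisible by $N$ in $\CH_j(\Pi)=\Hr_{2j}(\Pi(\Cb),\Zb)$.
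\end{lem}

\begin{proof}
Put $q=n!\,N$ and let $\phi:\Pi\to\Pi$ be the $q$-th power map on each factor. Then $\phi_*$ is multiplication by $q^j$ on $\CH_j(\Pi)$. The $(n+1)$-tuples of distinct points lying in one fibre of $\phi$ form a variety of dimension at most $n$. For $a\geqslant n$, each such tuple imposes $n+1$ independent conditions on hypersurfaces of multidegree $(a,\ldots,a)$. A general such hypersurface $G$ thus meets every fibre of $\phi$ in at most $n$ points.

The divisor $D_0=\phi_*G$ has multidegree $(\delta,\ldots,\delta)$ with $\delta=aq^{n-1}$. An integral subvariety $W\subseteq D_0$ of dimension $j\geqslant 1$ is the image of an integral subvariety $W'\subseteq G$, of degree $m\leqslant n$ over $W$. Then $m[W]=q^j[W']$, so $N$ divides $[W]$.

Finally, the relative Hilbert scheme of the universal hypersurface has countably many irreducible components, each proper over the linear system. Let $D$ avoid the images of those that do not dominate it. Then every subvariety of $D$ deforms to a subscheme of $D_0$, which has the same homology class.
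\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:range} for $r$ odd]
Write $d=r+2=2k+3$, with $k\geqslant 1$. On a smooth projective $d$-fold $Y$, the Hirzebruch--Riemann--Roch formula for a class $\alpha$ of rank $0$ reads
\begin{equation}\label{eq:hrr}
\chi(\alpha)=\frac{\deg c_d(\alpha)}{(d-1)!}+\deg\Theta\big(c_1(\alpha),\ldots,c_{d-1}(\alpha);c_*(T_Y)\big),
\end{equation}
where $\Theta$ is a rational polynomial depending only on $d$. Fix a positive multiple $N$ of $4$ such that $N\Theta$ has integer coefficients. Take an even $\delta\geqslant d$ as in Lemma \ref{lem:kollar}, for this $N$ and for $n=2d-1$.

\smallskip\noindent\emph{The variety.} Let $P=B\times Q$, where $B=Q=(\Pb^1_\Rb)^d$. Let $x_1,\ldots,x_d$ and $y_1,\ldots,y_d$ be the hyperplane classes of the factors of $B$ and of $Q$, and let $A$ be the sum of all $2d$ of them. Let $P_i\cong(\Pb^1_\Cb)^{2d-1}$ be the preimage in $P$ of the point $\infty$ of the $i$-th factor of $B$. We choose real sections $f_i$ of $\Osc(\delta A+x_i)$, for $1\leqslant i\leqslant d$, such that:
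\begin{itemize}
\item[(a)] for every $j$, the scheme $\{f_1=\cdots=f_j=0\}$ is smooth of codimension $j$;
\item[(b)] the $d$-fold $Y=\{f_1=\cdots=f_d=0\}$ is finite over $B$;
\item[(c)] the hypersurface of $P_i$ defined by $f_i$ satisfies the conclusion of Lemma \ref{lem:kollar}.
\end{itemize}
General sections satisfy (a), by Bertini's theorem. For (b), note that vanishing on a given subvariety of positive dimension imposes at least $\delta+1$ conditions on forms of multidegree $(\delta,\ldots,\delta)$ on $Q_\Cb$. Cutting by one form at a time, we see that the $d$-tuples of such forms with infinitely many common zeros have codimension at least $\delta+1>\dim B$. So general sections satisfy (b). Condition (c) excludes only a set of measure zero, because restriction of sections to $P_i$ is a surjective $\Rb$-linear map. The three conditions can thus be met together.

Put $Z=\bigcup_i(Y\cap P_i)$ and $X=Y\setminus Z$. The smooth variety $X$ is finite over $(\Sr^1_\Rb)^d$, hence affine. Its boundary $Z$ has the following properties.
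\begin{itemize}
\item[(1)] If $\alpha\in\Kr_0(Y)$ restricts to $0$ on $X$, then $\chi(\alpha)$ is even. Indeed, $\alpha$ is a combination of coherent sheaves on the $\Cb$-schemes $Y\cap P_i$, whose cohomology groups have even dimension over $\Rb$.
\item[(2)] Every cycle of positive dimension on $Z_\Cb$ has class divisible by $N$ in $\Hr_*(P(\Cb),\Zb)$. This follows from (c) and its complex conjugate.
\end{itemize}

\smallskip\noindent\emph{The tuple.} Write $Q$ as the product of $k$ copies of $(\Pb^1)^2$ and one copy of $(\Pb^1)^3$. Let $\xi\in\Kr_0(Y)$ be the sum of the pullbacks of the classes of a real point on each of these $k+1$ factors. By (\ref{eq:filtration}),
\[c(\xi)=(1+2y_{d-2}y_{d-1}y_d)\prod_{j=1}^k(1-y_{2j-1}y_{2j}).\]
The degree of $y_1\cdots y_d$ on $Y$ is that of $y_1\cdots y_d\prod_i(\delta A+x_i)$ on $P$, which is odd. Thus
\begin{equation}\label{eq:xi}
c_{d-1}(\xi)=0,\qquad\deg c_d(\xi)\equiv 2\pmod 4.
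\end{equation}
Since $c_d(\xi)$ is divisible by $2$, Lemma \ref{lem:top} shows that $(c_1(\xi),\ldots,c_r(\xi))_{|X}$ lies in $S_r(X)$.

Suppose that it is realised by a bundle $E$ of rank $r$. Extend $[E]-r$ to a class $\xi'\in\Kr_0(Y)$. For $1\leqslant j\leqslant d-1$, the class $z_j=c_j(\xi')-c_j(\xi)$ vanishes on $X$. It is therefore represented by a cycle of positive dimension on $Z$.

\smallskip\noindent\emph{Divisibility.} Consider a monomial of total codimension $d$ in the $z_j$ and the Chern classes of $\xi$ and $T_Y$, which involves at least one $z_j$. We claim that its degree is divisible by $N$.

Single out one factor $z_j$ with $j$ maximal. Any other factor $z_{j'}$ satisfies $2j'\leqslant j+j'\leqslant d$, so $2j'<d$ since $d$ is odd. By (a) and the Lefschetz hyperplane theorem, the class of $z_{j'}$ in $\Hr^{2j'}(Y(\Cb),\Zb)$ comes from $P(\Cb)$. So do the Chern classes of $\xi$ and $T_Y$. The degree of the monomial is thus the value on $z_j$ of an integral cohomology class of $P(\Cb)$, and the claim follows from (2).

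Now subtract the formulas (\ref{eq:hrr}) for $\xi'$ and $\xi$. By the claim, the two terms $\deg\Theta$ differ by an integer. Hence $\deg c_d(\xi')\equiv\deg c_d(\xi)$ modulo $(d-1)!$. As $d\geqslant 5$, we deduce from (\ref{eq:xi}) that
\begin{equation}\label{eq:xiprime}
\deg c_d(\xi')\equiv 2\pmod 4.
\end{equation}

\smallskip\noindent\emph{The contradiction.} Let $\alpha=\lambda^{d-1}(\xi'+d-2)\in\Kr_0(Y)$. It restricts to $[\Lambda^{r+1}E]=0$ on $X$, so $\chi(\alpha)$ is even by (1). On the other hand, $\alpha$ is the value on $\xi'$ of Grothendieck's operation $\gamma^{d-1}$. If the $t_i$ are the Chern roots of $\xi'$, then $\ch(\alpha)$ is the $(d-1)$-th elementary symmetric function of the $\exp(t_i)-1$, that is,
\[\ch(\alpha)=c_{d-1}(\xi')+\tfrac12\big(c_1(\xi')c_{d-1}(\xi')-d\,c_d(\xi')\big).\]
Since $c_{d-1}(\xi')=z_{d-1}$, we obtain
\[\chi(\alpha)=\tfrac12\deg\big(z_{d-1}\cdot(c_1(\xi')+c_1(T_Y))\big)-\tfrac d2\deg c_d(\xi').\]
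The first term is even by the claim, because $4$ divides $N$. The second is odd by (\ref{eq:xiprime}). This contradiction completes the proof.
\end{proof}

\begin{rema}
In this example, the real locus carries a topological bundle of rank $r-1$ in the stable class of $\xi$. Indeed, the class of a real point of $(\Pb^1)^3$ has trivial real realisation, since that realisation is pulled back from $\widetilde{\mathrm{KO}}(\Sr^3)=0$. Each of the other $k$ summands of $\xi$ realises to a class pulled back from a $2$-torus, hence to the stable class of a plane bundle. So the failure of Question (B) in odd rank is not explained by the topology of $X(\Rb)$.
\end{rema}

\end{document}
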